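# Rough solutions of the 3D compressible Euler equations: a short proof by Kirchhoff's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson and Zhang proved local well-posedness of the 3D compressible Euler equations for velocity, logarithmic density, entropy and specific vorticity in $H^s\times H^s\times H^{s_0+1}\times H^{s_0}$, $2<s_0<s\le\frac52$. For isentropic flows they also reached $s_0=2$. We give one short proof of both theorems, including the Strichartz estimates for the acoustic metric and the continuous dependence on the data. The proof allows variable entropy at $s_0=2$. It uses neither wave packets nor conformal energy. The remainder in Kirchhoff's formula on a rough sound cone is bounded pointwise by the energy, and the leading term is estimated by the Gauss–Bonnet theorem.

## 1. Introduction and Results

We study the initial value problem for an ideal compressible fluid in $\mathbb R^3$,
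$$
\partial_t\varrho+\operatorname{div}(\varrho v)=0,\qquad \partial_tv+v\cdot\nabla v+\varrho^{-1}\nabla p=0,\qquad \partial_th+v\cdot\nabla h=0. \tag{1.1}
$$
The unknowns are the density $\varrho$, the velocity $v$ and the entropy $h$. The pressure is $p=p_0\varrho^\gamma e^h$ with $\gamma>1$ or $\gamma=-1$. The constant $p_0$ has the sign of $\gamma$, so that the system is hyperbolic.

### 1.1. Reductions and definitions

**Definition 1.1.** Fix $\bar\rho>0$. The logarithmic density, vorticity, specific vorticity, sound speed and material derivative are
$$
\rho=\ln(\varrho/\bar\rho),\quad \omega=\operatorname{curl}v,\quad w=e^{-\rho}\omega,\quad c=\sqrt{\partial_\varrho p},\quad \mathbf T=\partial_t+v\cdot\nabla .
$$
The acoustic metric and its wave operator are given by
$$
g^{-1}=-\mathbf T\otimes\mathbf T+c^2\sum_i\partial_i\otimes\partial_i,\qquad \Box_g=g^{\alpha\beta}\partial_\alpha\partial_\beta .
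$$
As in [AZ], put $v_-=(-\Delta)^{-1}(e^\rho\operatorname{curl}w)$ and $v_+=v-v_-$.

**Definition 1.2.** We work with the variables
$$
q=\rho+h/\gamma,\qquad u=(v,q),\qquad U=(v,q,h),\qquad Z=(\omega,\nabla h).
$$

The sound speed is a smooth positive function of $(q,h)\in\mathbb R^2$, and (1.1) becomes
$$
\mathbf Tv+c^2\nabla q=0,\qquad \mathbf Tq+\operatorname{div}v=0,\qquad \mathbf Th=0. \tag{1.2}
$$

### 1.2. Previous results

The energy method solves (1.1) in $H^s$ for $s>\frac52$; see Majda [M]. Below this exponent one needs a Strichartz estimate for a rough metric. For quasilinear wave equations, such estimates were developed by Bahouri–Chemin [BC], Tataru [T], Klainerman [K] and Klainerman–Rodnianski [KR1]. Smith–Tataru [ST] reached $s>2$ with a wave packet parametrix, and Wang [W1] did so with conformal energy estimates. This range is sharp by Lindblad [L].

For fluids with vorticity and entropy, Luk–Speck [LS] and Speck [Sp] found a wave–transport formulation. Disconzi–Luo–Mazzone–Speck [DLMS] used it to treat $H^{2+}$ sound waves under additional Hölder assumptions on the transported quantities. Wang [W2] treated isentropic flows with $(v,\rho,w)\in H^s\times H^s\times H^{s_0}$, $2<s_0<s$. The closest work to ours is that of Andersson–Zhang [AZ], which builds on [ZA]. They adapted the parametrix of [ST], included the entropy, and proved continuous dependence. By a separate argument they reached $s_0=2$ for isentropic flows.

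### 1.3. Motivation

The central estimate bounds a wave $\phi$ in $L^2_tL^\infty_x$ by its energy, up to a small loss. On a bounded time interval, any contribution that is *pointwise* bounded by the energy can therefore be discarded.

This suggests Kirchhoff's formula. After one integration by parts, its remainder is an integral over a sound cone containing only tangential first derivatives of $\phi$. These are the derivatives controlled by the energy flux. Hence the remainder needs no orthogonality argument. Each cone can be studied separately, and its curvature is differentiated only once, tangentially.

### 1.4. Statement of results

Write $d=(\partial_t,\nabla)$ and $\mathcal E_r[f](t)=\|f(t)\|_{H^r}+\|\partial_tf(t)\|_{H^{r-1}}$. Mixed norms such as $L^2L^\infty$ are taken on $[0,T]\times\mathbb R^3$.

**Theorem 1.1.** *Let $2<s\le\frac52$, $2\le s_0\le s$ and $M_0>0$. There are $T,M_1>0$, depending only on these numbers and the equation of state, with the following property. If*
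$$
\|v_0\|_{H^s}+\|\rho_0\|_{H^s}+\|h_0\|_{H^{s_0+1}}+\|w_0\|_{H^{s_0}}\le M_0,
$$
*then (1.1) has a unique solution with $(v,\rho,h)\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$. Moreover:*

1. *The norms of $(v,\rho,h,w)$ in*
$$
C([0,T];H^s\times H^s\times H^{s_0+1}\times H^{s_0})\quad\text{and}\quad C^1([0,T];H^{s-1}\times H^{s-1}\times H^{s_0}\times H^{s_0-1})
$$
*are at most $M_1$, and $\|(v,\rho,h)\|_{L^\infty L^\infty}\le1+\|(v_0,\rho_0,h_0)\|_{L^\infty}$.*

2. *For $0\le\delta<s-2$ we have $\|(dv,d\rho,dh,dv_+)\|_{L^2C^\delta}\le C_\delta M_1$.*

3. *Let $1\le r\le s+1$ and $t_0\in[0,T]$. For data in $H^r\times H^{r-1}$ at time $t_0$, the equation $\Box_gf=0$ has a unique solution in $C([0,T];H^r)\cap C^1([0,T];H^{r-1})$. It satisfies $\mathcal E_r[f](t)\le M_1\mathcal E_r[f](t_0)$ and, for $k<r-1$,*
$$
\|\langle\nabla\rangle^kf\|_{L^2L^\infty}+\|\langle\nabla\rangle^{k-1}df\|_{L^2L^\infty}\le C_{k,r}\,\mathcal E_r[f](t_0).
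$$

4. *The solution depends continuously on the data, as a map from $H^s\times H^s\times H^{s_0+1}\times H^{s_0}$ into the first space in (1).*

**Remark 1.1.** For $0<s_0-2<\delta$, the $C^\delta$ norm controls the $\dot B^{s_0-2}_{\infty,2}$ norm. Thus Theorem 1.1 contains the main theorem of [AZ], Theorem 1.4 there. Taking $s_0=2$ and $h=0$ gives [AZ, Theorem 1.6], with a smaller derivative loss in (3). We do not consider [AZ, Theorem 1.5], a separate result about $H^{5/2}$ data.

### 1.5. Overview of the proof

- *Step 1: energy estimates.* A normal form at each frequency propagates the regularity of $Z$. It is in the spirit of Shatah [Sh] and Alinhac [Al]. The underlying exchange of $\operatorname{div}v$ for a material derivative also appears in [W2, AZ]. Frequency weights, a variant of the envelopes described in [IT], give continuous dependence.

- *Step 2: reduction to a logarithmic loss.* At frequency $\mu$ we replace the solution by the one with data truncated at $\mu^2$. Comparisons of regularized solutions are used in [AIT, AZ], and the summation over short time intervals goes back to [BC, T].

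- *Step 3: sound cones.* We control the mean curvature of their sections by the renormalized Raychaudhuri equation of [K, KR1], written in Euclidean terms. The failure of $H^1(\mathbb S^2)\subset L^\infty$ costs a logarithm, as in [BG]. This is why $s_0=2$ needs no separate treatment.

- *Step 4: Kirchhoff's formula.* The formula is of Kirchhoff–Sobolev type; see [KR2] for its history. Klainerman and Rodnianski estimated such remainders through fluxes in [KR3].

- *Step 5: the leading term.* We split the time interval in two. The cross term measures the overlap of two convex surfaces, as in the $L^2$ arguments for spheres in [KW]. We bound it by the Gauss–Bonnet computation behind the kinematic formula of integral geometry [Sa].

The main new point is the deduction of the Strichartz estimate from Steps 4 and 5. No Strichartz estimate or low-regularity result from the literature is used.

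### 1.6. Organization of the paper

Sections 2 and 3 contain the preliminaries and the energy estimates. Sections 4 and 5 reduce Theorem 1.1 to Proposition 5.1, a linear estimate on a smooth background. Section 6 studies the sound cones, and Section 7 proves Proposition 5.1.

## 2. Preliminaries

A function on $[0,T]\times\mathbb R^3$ is called *smooth* if it lies in $C^\infty([0,T];H^\infty)$. We abbreviate $\|\cdot\|_{L^2(\mathbb R^3)}$ and $\|\cdot\|_{L^\infty(\mathbb R^3)}$ to $\|\cdot\|_2$ and $\|\cdot\|_\infty$. The symbol $O(N)$ denotes a function with $L^2(\mathbb R^3)$ norm $\lesssim N$. The letter $F$ denotes a $C^\infty$, possibly tensor-valued, function of its arguments, which may change at each occurrence.

### 2.1. The wave–transport system

**Lemma 2.1.** *A smooth solution of (1.2) satisfies*
$$
\Box_gU=c^2(-\operatorname{curl}\omega,\,0,\,\Delta h)+F(U)\nabla U\,\nabla U, \tag{2.1}
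$$
$$
\mathbf TZ=A\cdot\nabla u,\qquad\text{where } A=F(U)Z. \tag{2.2}
$$

*Proof.* We have $\partial_tU=F(U)\nabla U$, $[\mathbf T,\partial_i]=-\partial_iv\cdot\nabla$ and $\Box_g=-\mathbf T\mathbf T+c^2\Delta+(\mathbf Tv)\cdot\nabla$. Modulo quadratic terms, (1.2) gives $\mathbf T\mathbf Tv=c^2\nabla\operatorname{div}v$ and $\mathbf T\mathbf Tq=c^2\Delta q$. This proves (2.1). Equation (2.2) consists of
$$
\mathbf T\omega=\omega\cdot\nabla v-\omega\operatorname{div}v-\partial_h(c^2)\,\nabla h\times\nabla q,\qquad \mathbf T\partial_ih=-\partial_iv\cdot\nabla h.\qquad\square
$$

Note that $\Box_g=-\partial_t^2+F(U)\nabla d$. For a function $\phi$ set
$$
D\phi=(c^{-1}\mathbf T\phi,\nabla\phi).
$$
Then $E=(E_0,E')=D\phi$ solves the symmetric system
$$
\mathbf TE_0=c\operatorname{div}E'-c^{-1}\Box_g\phi+F(U)\nabla U\,E,\qquad \mathbf TE'=c\nabla E_0+F(U)\nabla U\,E. \tag{2.3}
$$
Consequently
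$$
\mathbf T|E|^2=2\operatorname{div}(cE_0E')-2c^{-1}E_0\Box_g\phi+F(U)\nabla U\,E\,E. \tag{2.4}
$$

### 2.2. Commutator estimates

Frequencies $\mu,\nu,\lambda$ range over $1,2,4,\dots$. Let $P_{\le\mu}$ have symbol $\varphi(\xi/\mu)$, where $\varphi\in C_c^\infty(\{|\xi|\le2\})$, $0\le\varphi\le1$, and $\varphi=1$ on $|\xi|\le1$. Put $P_1=P_{\le1}$ and $P_\mu=P_{\le\mu}-P_{\le\mu/2}$ for $\mu\ge2$.

A *multiplier of scale $\mu$* is an operator $K$ with symbol $k(\xi/\mu)$, where $k\in C_c^\infty$ is independent of $\mu$. It is *annular* if $k$ vanishes near $0$. Define
$$
|f|_\mu=\big\|\min(1,\langle\xi\rangle/\mu)^7\hat f\big\|_{L^2}.
$$
A *weight* is a positive sequence $m_\mu$ with $2\le m_{2\mu}/m_\mu\le2^6$. Summing geometric series gives, uniformly over all weights,
$$
\|f\|_m^2:=\sum_\mu m_\mu^2\|P_\mu f\|_2^2\simeq\sum_\mu m_\mu^2|f|_\mu^2. \tag{2.5}
$$

**Lemma 2.2.** *Let $K$ be a multiplier of scale $\mu$.*

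(i) *The operator $[K,a]\nabla$ has norm $\lesssim\|\nabla a\|_\infty$ on $L^2$ and on $L^\infty$. In particular $[K,\mathbf T]$ has norm $\lesssim\|\nabla v\|_\infty$.*

(ii) *If $K$ is annular or $K=P_1$, there are multipliers $K^\flat$ and $\tilde K$ of scale $\mu$, with $\tilde K$ annular, such that*
$$
[K,a]\nabla f=K(\tilde Ka\,\nabla K^\flat f)+O(\|\nabla a\|_\infty|f|_\mu),\qquad
K(f\nabla a)=K(K^\flat f\,\nabla\tilde Ka)+O(\|\nabla a\|_\infty|f|_\mu).
$$

(iii) *We have $|F(f)-F(0)|_\mu\le C(\|f\|_\infty)\,|f|_\mu$.*

*Proof.* For (i), integrate by parts in $\int\mu^3\check k(\mu(x-y))(a(y)-a(x))\nabla f(y)\,dy$.

For (ii) with $K$ annular, let $K^\flat$ be the low-pass filter at a small fixed multiple of $\mu$. Then $KK^\flat=0$, and only frequencies of $a$ comparable to $\mu$ contribute to the terms containing $K^\flat f$. The other terms are bounded using (i) and $\|f-K^\flat f\|_2\lesssim|f|_\mu$. For $K=P_1$ take $K^\flat=0$.

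For (iii), the left side is at most $\|F(f)-F(P_{\le\mu}f)\|_2+\mu^{-7}\|F(P_{\le\mu}f)-F(0)\|_{H^7}$. Now apply Moser's inequality $\|F(f)-F(0)\|_{H^7}\le C(\|f\|_\infty)\|f\|_{H^7}$. $\square$

### 2.3. Classical tools

We use the classical local theory [M]: $H^\infty$ data for (1.2) produce a smooth solution, which continues as long as its $H^3$ norm stays bounded. On such a background, $\Box_g\phi=0$ has smooth solutions for $H^\infty$ data. We also use standard Sobolev, product and Bernstein inequalities, and the following two facts.

- For $f$ on $(0,R)$ put $\bar f(r)=r^{-1}\int_0^rf$. Hardy's inequality gives $\|\bar f\|_{L^2}\le2\|f\|_{L^2}$. Hilbert's inequality says that the kernel $(r+r')^{-1}$ is bounded on $L^2(0,\infty)$.
- For compactly supported vector fields $V$ on $\mathbb R^3$, uniformly in $2\le\sigma\le3$,
$$
\|\nabla V\|_{W^{1,\sigma}}\lesssim\|\operatorname{div}V\|_{W^{1,\sigma}}+\|\operatorname{curl}V\|_{W^{1,\sigma}}. \tag{2.6}
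$$

## 3. Energy estimates

Define
$$
\|U\|_{\mathcal X}=\|U\|_{H^s}+\|Z\|_{H^{s_0}},\qquad \|U\|_{\mathcal X,\lambda}=\|\min(1,\langle\nabla\rangle/\lambda)U\|_{\mathcal X}.
$$
Since $H^{s_0}$ is an algebra and $s_0\le s\le s_0+1$, the passage between $(v,\rho,h,w)$ and $U\in\mathcal X$ is continuous, and bounded on bounded sets, in both directions. Fix $M=M(M_0)$ such that the data in Theorem 1.1 satisfy $\|U_0\|_{\mathcal X}\le M$.

**Definition 3.1.** A smooth solution on $[0,T]$, $T\le1$, is *admissible* if $\|U(0)\|_{\mathcal X}\le M$ and $\|dU\|_{L^2L^\infty}\le1$. We put $B(t)=1+\|dU(t)\|_\infty$.

From now on, implicit constants depend only on $M$, $s$, $s_0$ and the equation of state. For an admissible solution, integrating $\partial_tU$ in time and (2.2) along the flow gives $|U|+|Z|\lesssim1$. By (2.4),
$$
\|d\phi\|_{L^\infty L^2}\lesssim\|d\phi(t_0)\|_2+\|\Box_g\phi\|_{L^1L^2}\qquad(t_0\in[0,T]). \tag{3.1}
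$$

### 3.1. Propagation of regularity

Let $U$ be admissible, and let $K$ be annular or equal to $P_1$. Lemma 2.2 gives $[K,F(U)]\nabla U=O(B|U|_\mu)$. Hence
$$
\mathbf TKv+c^2\nabla Kq,\quad \mathbf TKq+\operatorname{div}Kv,\quad \mathbf TKh\quad\text{are all } O(B|U|_\mu). \tag{3.2}
$$

**Lemma 3.1 (Normal form).** *There is a decomposition*
$$
P_\mu Z=Y_\mu+\sum P_\mu(a\,Ku),\qquad \mathbf TY_\mu=O\big(B(|U|_\mu+|Z|_\mu)\big).
$$
*The sum has a bounded number of terms, and each $K$ is annular. Each $a$ has the form $F(U)K'Z$ or $F(U)K'A$, with $K'$ a multiplier of scale $\mu$.*

*Proof.* For $\mu=1$ take $Y_1=P_1Z$. Let $\mu\ge2$, and write $\equiv$ for equality modulo $O(B(|U|_\mu+|Z|_\mu))$. By Lemma 2.2(iii), $|A|_\mu\lesssim|U|_\mu+|Z|_\mu$. So (2.2) and Lemma 2.2(ii) give
$$
\mathbf TP_\mu Z=P_\mu(A\cdot\nabla u)-[P_\mu,v]\cdot\nabla Z\equiv P_\mu\big(K^\flat A\cdot\nabla\tilde Ku-\tilde Kv\cdot\nabla K^\flat Z\big).
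$$
The right side is a sum of terms $P_\mu(a\,\mu Ku)$, with $K$ annular and $a=K'A$ or $K'Z$. By (2.2) and Lemma 2.2(i), $|a|\lesssim1$ and $|\mathbf Ta|\lesssim B$.

Use the identities $\Delta q=\operatorname{div}\nabla q$ and $\Delta v=\nabla\operatorname{div}v-\operatorname{curl}\omega$. Since $K$ is annular, they express $\mu Ku$ as a sum of components of $\nabla K''q$, $\operatorname{div}K''v$ and $K''\omega$, with $K''$ annular. By (3.2),
$$
\nabla K''q\equiv-\mathbf T(c^{-2}K''v),\qquad \operatorname{div}K''v\equiv-\mathbf TK''q,\qquad K''\omega\equiv0 .
$$
Thus $\mu Ku\equiv\mathbf TN$, where $N=\sum F(U)K''u=O(|U|_\mu)$. Finally,
$$
P_\mu(a\,\mathbf TN)=\mathbf TP_\mu(aN)+[P_\mu,\mathbf T](aN)-P_\mu(N\,\mathbf Ta)\equiv\mathbf TP_\mu(aN).\qquad\square
$$

**Theorem 3.2.** *An admissible solution satisfies, uniformly in $t$ and $\lambda$,*
$$
\|U(t)\|_{\mathcal X,\lambda}\lesssim\|U(0)\|_{\mathcal X,\lambda},\qquad \|U(t)\|_{H^6}\lesssim\|U(0)\|_{H^6}.
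$$
*In particular $\|U(t)\|_{\mathcal X}\lesssim1$.*

*Proof.* Apply (3.2) to the energy $\int c^{-2}|P_\mu v|^2+|P_\mu q|^2+|P_\mu h|^2$, and apply the $L^2$ estimate for transport equations to $Y_\mu$. This gives
$$
\|P_\mu U(t)\|_2\lesssim|U(0)|_\mu+\int_0^tB|U|_\mu,
$$
$$
\|P_\mu Z(t)\|_2\lesssim|Z(0)|_\mu+|U(0)|_\mu+|U(t)|_\mu+\int_0^tB(|U|_\mu+|Z|_\mu).
$$
By (2.5) and the inequalities of Minkowski and Gronwall, for every weight $m$,
$$
\|U(t)\|_m\lesssim\|U(0)\|_m,\qquad \|Z(t)\|_m\lesssim\|Z(0)\|_m+\|U(0)\|_m .
$$
Take $m_\mu=\mu^6$ and $m_\mu=\mu^s\min(1,\mu/\lambda)$ in the first bound. Take $m_\mu=\mu^{s_0}\min(1,\mu/\lambda)$ in the second. $\square$

**Corollary 3.3.** *If $K$ is annular or $K=P_1$, then*
$$
\Box_gKU=c^2K(-\operatorname{curl}\omega,0,\Delta h)+O(B\mu^{1-s}).
$$

*Proof.* Apply $K$ to (2.1). The quadratic term has $H^{s-1}$ norm $\lesssim B$. The commutators have the form $[K,F(U)]\nabla dU$. By Lemma 2.2 they are $O(\mu B|U|_\mu+B|dU|_\mu)=O(B\mu^{1-s})$. $\square$

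### 3.2. Uniqueness of the solution

The next lemma is the weak–strong estimate of Dafermos [Da] and DiPerna [Di].

**Lemma 3.4.** *Let $U,U'\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$ solve (1.2), with $\nabla U\in L^1L^\infty$. Then*
$$
\|U-U'\|_{L^\infty L^2}\le C\|U(0)-U'(0)\|_2,
$$
*where $C$ depends on $\|\nabla U\|_{L^1L^\infty}$ and the suprema of $|U|$ and $|U'|$.*

*Proof.* The variables $V=(\varrho,\varrho v,\varrho h)$ satisfy a system $\partial_tV+\partial_if^i(V)=0$. For each constant $C_1$ it has the entropy
$$
\eta=\varrho\Big(\tfrac12|v|^2+\frac{p}{(\gamma-1)\varrho}+C_1h^2\Big).
$$
Restrict to a set $|\rho|,|v|,|h|\le C$, which is convex in $V$. For large $C_1$, the bracket is uniformly convex in $(1/\varrho,v,h)$, so $\eta$ is uniformly convex in $V$. The chain rule is valid at the assumed regularity, and gives the relative entropy identity
$$
\frac d{dt}\int\big[\eta(V')-\eta(V)-\eta_V(V)(V'-V)\big]=-\int\partial_i\big(\eta_V(V)\big)\cdot\big[f^i(V')-f^i(V)-f^i_V(V)(V'-V)\big].
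$$
The first integrand is comparable to $|U-U'|^2$, and the second is $\lesssim|\nabla U||U-U'|^2$. Apply Gronwall's inequality. $\square$

Since $\|U\|_{\mathcal X}\lesssim\lambda^4\|U\|_2+\|U\|_{\mathcal X,\lambda}$, Theorem 3.2 and Lemma 3.4 give, for any two admissible solutions and any $\lambda$,
$$
\|U-U'\|_{L^\infty\mathcal X}\lesssim\lambda^4\|U(0)-U'(0)\|_{\mathcal X}+\|U(0)\|_{\mathcal X,\lambda}. \tag{3.3}
$$

## 4. Proof of Theorem 1.1

### 4.1. A reduction to smooth initial data

Let $\|U_0\|_{\mathcal X}\le M$. Denote by $U^\nu$ the smooth solution with data $P_{\le\nu}U_0$, and by $g_\nu$ its acoustic metric.

**Proposition 4.1.** *There is $T_0=T_0(M)>0$ such that, for $T\le T_0$, every $U^\nu$ is admissible on $[0,T]$ and*
$$
\|P_\mu\nabla U^\nu\|_{L^2L^\infty}\lesssim\mu^{2-s}\log^8(2\mu). \tag{4.1}
$$
*Moreover, every smooth $\phi$ with spatial spectrum in $|\xi|\le2\mu$ satisfies*
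$$
\mu\|\phi\|_{L^2L^\infty}+\|d\phi\|_{L^2L^\infty}\lesssim\mu\log^8(2\mu)\big(\|d\phi\|_{L^\infty L^2}+\|\Box_{g_\nu}\phi\|_{L^1L^2}\big). \tag{4.2}
$$

### 4.2. Proof of Theorem 1.1 by Proposition 4.1

**Step 1: existence, uniqueness, (1) and (4).** We have $\|U_0\|_{\mathcal X,\lambda}\to0$ as $\lambda\to\infty$. Hence (3.3) shows that $U^\nu$ is Cauchy in $C([0,T];\mathcal X)$. Its limit $U$ solves (1.2), and inherits (4.1) and the bound $\|dU\|_{L^2L^\infty}\le1$. Uniqueness follows from Lemma 3.4. Estimate (3.3) passes to the limit and gives (4).

Equations (1.2) and (2.2) give $\partial_tU\in C([0,T];H^{s-1})$ and $\partial_tZ\in C([0,T];H^{s_0-1})$, with bounds. Also $\|U(t)-U_0\|_\infty\le T^{1/2}$. This proves (1) for small $T$.

**Step 2: (2).** Summing (4.1) bounds $\nabla U$ in $L^2C^\delta$. The same follows for $\partial_tU=F(U)\nabla U$, since $U$ is bounded in $H^2\subset C^{1/2}$. Next,
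$$
-\Delta\,dv_-=\operatorname{curl}d\omega-d(\nabla\rho\times\omega).
$$
By (1), $d\omega$ is bounded in $H^1$ and the last term is bounded in $L^1\cap L^2$. So $dv_-$ is bounded in $\dot H^1\cap\dot H^2\subset C^{1/2}$. This proves (2).

**Step 3: (3) for the metrics $g_\nu$ and $r\in\{1,s+1\}$.** Let $f$ be smooth with $\Box_{g_\nu}f=0$, and put
$$
e_\mu=\mathcal E_1[P_\mu f](t_0)+\|\Box_{g_\nu}P_\mu f\|_{L^1L^2}.
$$
By (3.1) and (4.2),
$$
\sup_t\mathcal E_1[P_\mu f]\lesssim e_\mu,\qquad \mu\|P_\mu f\|_{L^2L^\infty}+\|P_\mu df\|_{L^2L^\infty}\lesssim\mu\log^8(2\mu)\,e_\mu. \tag{4.3}
$$
Here $\Box_{g_\nu}P_\mu f=[P_\mu,F(U^\nu)]\nabla df$. For $r=1$, (3.1) and Lemma 2.2(i) give
$$
\sup_t\mathcal E_1[f]+\sup_\mu e_\mu\lesssim\mathcal E_1[f](t_0).
$$
For $r=s+1$, put $e^2=\sum\mu^{2s}e_\mu^2$. Since $s>2$, (4.3) gives $\|df\|_{L^\infty H^s}+\|\nabla df\|_{L^2L^\infty}\lesssim e$. By Lemma 2.2 and (2.5),
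$$
e\lesssim\mathcal E_{s+1}[f](t_0)+\int_0^T\big(B\|df\|_{H^s}+\|U^\nu\|_{H^s}\|\nabla df\|_\infty\big)\lesssim\mathcal E_{s+1}[f](t_0)+T^{1/2}e .
$$
So $e\lesssim\mathcal E_{s+1}[f](t_0)$ for small $T$.

**Step 4: (3) in general.** Fix $H^\infty$ data, and let $f^\nu$ be the solution for $g_\nu$. Since $g_\nu\to g$ uniformly and $\nabla df^\nu$ is bounded in $L^\infty L^2$, (3.1) shows that $f^\nu$ converges in $CH^1\cap C^1L^2$. The limit solves $\Box_gf=0$. It inherits the bounds that Step 3 gives for $\sup_t\mathcal E_1[f]$ and for the left sides of (4.3). In particular $\sum\mu^{2s}\sup_t\mathcal E_1[P_\mu f]^2<\infty$, so $f\in CH^{s+1}\cap C^1H^s$.

Interpolation and density now give existence and the energy bound for all $r\in[1,s+1]$. For uniqueness, apply (3.1) to $P_{\le\mu}f$. The commutator tends to zero in $L^1L^2$, by Lemma 2.2(i), density and dominated convergence.

Split the data at frequency $\mu$, using $r=s+1$ for the low part and $r=1$ for the high part. Together with Bernstein's inequality this gives, uniformly in $r$,
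$$
\mu\|P_\mu f\|_{L^2L^\infty}+\|P_\mu df\|_{L^2L^\infty}\le C\min\{\log^8(2\mu),(T\mu)^{1/2}\}\,\mu^{2-r}\mathcal E_r[f](t_0).
$$
For $T$ small in terms of $M$, the factor $C\min\{\cdots\}$ is at most $\log^9(4\mu)$ for all $\mu$. Summing in $\mu$ proves (3), with $C_{k,r}$ independent of $M_0$. $\square$

## 5. A bootstrap argument

For large $\Lambda$ put
$$
\ell=\log\Lambda,\qquad \|E\|_{\mathcal H}^2=\|E\|_2^2+\Lambda^{-2}\|\nabla E\|_2^2 .
$$

**Proposition 5.1.** *Let $U$ be admissible with $\|U\|_{L^\infty H^6}\le\Lambda$, where $\Lambda$ is sufficiently large in terms of $M$. Then every smooth solution of $\Box_g\phi=0$ satisfies*
$$
\|\phi\|_{L^2L^\infty}\lesssim\ell^8\,\|D\phi(t_0)\|_{\mathcal H}\qquad(t_0\in[0,T]).
$$

### 5.1. Proof of Proposition 4.1 by Proposition 5.1

In Steps 1–3 we assume that $U^{\nu'}$ is admissible on $[0,T]$ for every $\nu'\le\nu$.

**Step 1: the bound for $\phi$ in (4.2).** Put $\nu'=\min(\nu,\mu^2)$. If $\nu'<\nu$, Lemma 3.4 gives $\|U^\nu-U^{\nu'}\|_{L^\infty L^2}\lesssim\mu^{-4}$. Since $\|f\|_\infty\lesssim\|f\|_2^{1/4}\|f\|_{H^2}^{3/4}$, we get $|g_\nu-g_{\nu'}|\lesssim\mu^{-1}$. So in all cases
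$$
\Box_{g_{\nu'}}\phi=\Box_{g_\nu}\phi+O(\|d\phi\|_2).
$$
By Theorem 3.2, $\|U^{\nu'}\|_{L^\infty H^6}\le\Lambda:=C\mu^8$.

The function $\partial_t^2\phi$ has spectrum in $|\xi|\le2\mu$. Separating the frequencies of $\Box_{g_{\nu'}}\phi$ by $P_{\le2\mu}$ therefore gives
$$
\|\nabla\Box_{g_{\nu'}}\phi\|_2\lesssim\mu\|\Box_{g_{\nu'}}\phi\|_2+B\mu^2\|d\phi\|_2 ,
$$
where $B$, and below $c$ and $D$, refer to $U^{\nu'}$. Since also $|\nabla c|\lesssim\Lambda$,
$$
\|c^{-1}\Box_{g_{\nu'}}\phi\|_{\mathcal H}\lesssim\|\Box_{g_\nu}\phi\|_2+B\|d\phi\|_2,\qquad \|D\phi(0)\|_{\mathcal H}\lesssim\|d\phi(0)\|_2 .
$$
Proposition 5.1 for $U^{\nu'}$ and Duhamel's formula give the bound for $\|\phi\|_{L^2L^\infty}$.

**Step 2: the bound for $d\phi$.** Bernstein's inequality handles $\nabla\phi$, and it also handles $\partial_t\phi$ if $T\le2/\mu$. Otherwise use
$$
\|\partial_t^2\phi\|_\infty=\|P_{\le2\mu}(F(U^\nu)\nabla d\phi-\Box_{g_\nu}\phi)\|_\infty\lesssim\mu\|d\phi\|_\infty+\mu^{3/2}\|\Box_{g_\nu}\phi\|_2 .
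$$
Compare $\partial_t\phi$ with a difference quotient of step $\pm\varepsilon/\mu$. Young's inequality in time gives
$$
\|\partial_t\phi\|_{L^2L^\infty}\lesssim\varepsilon^{-1}\mu\|\phi\|_{L^2L^\infty}+\varepsilon\|d\phi\|_{L^2L^\infty}+\mu\|\Box_{g_\nu}\phi\|_{L^1L^2}.
$$
A small fixed $\varepsilon$ yields (4.2).

**Step 3: (4.1).** Drop the index $\nu$. The case $\mu=1$ follows from Bernstein's inequality. For $\mu\ge2$, apply (4.2) to $\phi=P_\mu q$ and to $\phi=\mu^{-1}P_\mu\operatorname{div}v$. Since $\operatorname{div}\operatorname{curl}\omega=0$, Corollary 3.3 gives $\Box_g\phi=O(B\mu^{1-s})$ in both cases. Thus $\nabla q$ and $\operatorname{div}v$ satisfy (4.1). So does $Z$, because
$$
\|P_\mu Z\|_\infty\lesssim\mu^{-1/2}\le\mu^{2-s}.
$$
We recover $P_\mu\nabla v$ from $P_\mu\operatorname{div}v$ and $P_\mu\omega$, and (4.1) follows.

**Step 4: closing the bootstrap.** By (4.1) and Bernstein's inequality,
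$$
\|dU^\nu\|_{L^2L^\infty}\le C\sum_\mu\mu^{2-s}\min\{\log^8(2\mu),(T\mu)^{1/2}\}.
$$
Choose $T_0\le1$ so that the right side is at most $\frac12$ for $T\le T_0$. Now argue by induction on $\nu$, assuming that the $U^{\nu'}$ with $\nu'<\nu$ are admissible on $[0,T_0]$. While $U^\nu$ is admissible on $[0,T]\subset[0,T_0]$, the bound $\|dU^\nu\|_{L^2L^\infty}\le1$ improves to $\frac12$, and Theorem 3.2 prevents breakdown. By continuity, $U^\nu$ is admissible on $[0,T_0]$. $\square$

## 6. Regularity of the sound cones

In the rest of the paper, $U$ and $\Lambda$ are as in Proposition 5.1. We treat future cones. Past cones are obtained by the symmetry $(t,v)\mapsto(T-t,-v)$, which preserves admissibility after enlarging $M$.

Fix a vertex $z=(t_*,x_*)$, and mark values at $z$ by a star. Let $r=t-t_*\in[0,R]$, where $R\le\min(\ell^{-12},T-t_*)$. For $\theta\in\mathbb S^2$, the sound ray $X(r,\theta)$ and the unit vector $n(r,\theta)$ solve
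$$
\partial_rX=v+cn,\qquad \partial_rn=-\Pi\xi,\qquad X(0,\theta)=x_*,\quad n(0,\theta)=\theta. \tag{6.1}
$$
Here $\xi=\nabla c+n_j\nabla v^j$ and $\Pi=I-n\otimes n$. Differentiation gives $\partial_r(n\cdot\nabla_\theta X)=(\xi\cdot n)\,n\cdot\nabla_\theta X$. Hence $n$ is normal to $S_r=X(r,\mathbb S^2)$. On the cone we write
$$
L=\mathbf T+cn\cdot\nabla=\partial_r,\qquad \underline L=\mathbf T-cn\cdot\nabla,\qquad \hat X=\frac{X-x_*-rv_*}{c_*r}.
$$
The map $\hat X$ is $C^\infty$ up to $r=0$, where it equals $\theta$.

On $\mathbb S^2$ we use the algebra norm
$$
\|f\|_{\mathcal A}=\|f\|_{L^\infty}+\|\nabla_\theta f\|_{L^\sigma},\qquad \sigma=2+1/\ell .
$$
The deviation of $f(\theta)$ from its mean is $\lesssim\int|\theta-\theta'|^{-1}|\nabla_\theta f(\theta')|\,d\theta'$. So Hölder's inequality gives
$$
\|f\|_{\mathcal A}\lesssim\|f\|_{L^2(\mathbb S^2)}+\ell\,\|\nabla_\theta f\|_{L^\sigma}. \tag{6.2}
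$$

We assume for now, and prove in Proposition 6.4, that for $0\le r\le R$
$$
\|U-U_*\|_{\mathcal A}+\|n-\theta\|_{\mathcal A}+\|\hat X-\theta\|_{\mathcal A}+\|\nabla_\theta(\hat X-\theta)\|_{\mathcal A}\le\ell^{-2}. \tag{6.3}
$$
Then $\hat X$ is $C^1$-close to the inclusion of $\mathbb S^2$. Thus $S_r$ is an embedded star-shaped sphere with outer normal $n$. Its Euclidean area element and tangential gradient satisfy $dS\simeq r^2d\theta$ and $|\nabla_\theta f|\simeq r|\nabla_Sf|$. Integration along radial lines gives $\|f\|_{L^1(S_r)}\lesssim\|\nabla f\|_{L^1(\mathbb R^3)}$. Applying this to $f^2$ and $f^4$, we obtain
$$
\|f\|_{L^2(S_r)}^2\lesssim\|f\|_2\|\nabla f\|_2,\qquad \|f\|_{L^4(S_r)}\lesssim\|\nabla f\|_2. \tag{6.4}
$$

### 6.1. Energy estimates on the cone

Let $\|f\|_{\mathcal C}^2=\int_0^R\int_{S_r}|f|^2\,dS\,dr$.

**Lemma 6.1.** *Under (6.3), smooth functions $\phi$ and $f$ satisfy*
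$$
\|L\phi\|_{\mathcal C}+\|\nabla_S\phi\|_{\mathcal C}\lesssim\|d\phi\|_{L^\infty L^2}+\|\Box_g\phi\|_{L^1L^2},\qquad
\|f\|_{\mathcal C}\lesssim\|f\|_{L^\infty L^2}+\|\mathbf Tf\|_{L^1L^2}.
$$

*Proof.* Let $\Omega_r$ be the region enclosed by $S_r$. For any density $e$,
$$
\frac d{dr}\int_{\Omega_r}e=\int_{\Omega_r}(\mathbf Te+e\operatorname{div}v)+\int_{S_r}ce .
$$
The choice $e=f^2$ gives the second estimate. For the first, take $e=|E|^2$ with $E=D\phi$, and use (2.4). The boundary integrand becomes
$$
c(|E|^2+2E_0\,n\cdot E')=c^{-1}|L\phi|^2+c|\nabla_S\phi|^2.\qquad\square
$$

**Lemma 6.2.** *Under (6.3), the function $\beta(r)=\|\nabla U\|_{\mathcal A}+r\|\nabla Z\|_{\mathcal A}$ satisfies $\|\beta\|_{L^2(0,R)}\lesssim\ell^2$.*

*Proof.* We first show that
$$
\|\nabla_S\nabla P_\mu(U,Z)\|_{\mathcal C}\lesssim1. \tag{6.5}
$$
For $K$ annular or $K=P_1$, Corollary 3.3 and $s_0\ge2$ give $\Box_gKU=O(B\mu^{-1})$. By Lemma 6.1,
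$$
\|\nabla_SKU\|_{\mathcal C}\lesssim\mu^{-1}. \tag{6.6}
$$
This proves (6.5) for $U$ when $\mu\ge2$. For $\mu=1$, (6.5) follows from (6.4).

For $Z$ use Lemma 3.1. We have $\nabla^2Y_\mu=\mu^2K'Y_\mu$ with $K'$ a multiplier of scale $\mu$. So $\nabla^2Y_\mu=O(1)$ and, by Lemma 2.2(i), $\mathbf T\nabla^2Y_\mu=O(B)$. Lemma 6.1 gives $\|\nabla^2Y_\mu\|_{\mathcal C}\lesssim1$. For the remaining terms write
$$
\nabla^2P_\mu(aKu)=a\,\nabla^2P_\mu Ku+[\nabla^2P_\mu,a]Ku .
$$
When one derivative is tangential, the first term is bounded by (6.6). The coefficient $a$ is bounded in $C^{1/2}$, because $U$ and $Z$ are bounded in $H^2$. Hence the second term is pointwise at most $\mu^{3/2}\,k_\mu*|Ku|$, where $\|k_\mu\|_{L^1}\lesssim1$. By (6.4), every translate of $Ku$ has $L^2(S_r)$ norm $\lesssim\mu^{-3/2}$. This proves (6.5).

For $\mu>\Lambda$, (6.4) improves the right side of (6.5) to $\Lambda\mu^{-2}$. Summing in $\mu$, we find that $f=\nabla(U,Z)$ satisfies
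$$
\|\nabla_\theta f\|_{L^2_rL^2(\mathbb S^2)}\simeq\|\nabla_Sf\|_{\mathcal C}\lesssim\ell .
$$
Also $|\nabla_\theta f|\lesssim\Lambda$ and $\Lambda^{1/\ell}=e$. Therefore $\|\nabla_\theta f\|_{L^\sigma}\lesssim1+\|\nabla_\theta f\|_{L^2}$. Finally $|\nabla U|\le B$, and $r\|\nabla Z\|_{L^2(\mathbb S^2)}\lesssim1$ by (6.4). The lemma follows from (6.2). $\square$

### 6.2. The structure equations

Let $W=\nabla_Sn$ be the Euclidean shape operator of $S_r$, viewed as a symmetric $3\times3$ matrix with $Wn=0$. Put
$$
H=\operatorname{tr}W,\qquad \Theta=c_*W-\Pi/r .
$$
The symbol $\Gamma$ stands for any expression of the form
$$
F(U,U_*,n)\nabla U+F(U,U_*,n)\frac{U-U_*}{r}.
$$
For example, $LU=\Gamma$, $Ln=\Gamma$ and $c/c_*=1+r\Gamma$.

**Lemma 6.3.** *Under (6.3), the following identities hold on the cone:*
$$
\Box_g\phi=-L\underline L\phi+c^2\Delta_S\phi+c^2H\,n\cdot\nabla\phi+L(v-cn)\cdot\nabla\phi, \tag{6.7}
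$$
$$
\nabla_\theta(n-\hat X)=r\Theta\,\nabla_\theta\hat X,\qquad L\nabla_\theta\hat X=\Big(\frac c{c_*}\Theta+\Gamma\Big)\nabla_\theta\hat X. \tag{6.8}
$$
*Moreover, $\zeta=\operatorname{tr}\Theta+c_*c^{-2}(\underline Lc+n\cdot\underline Lv)$ satisfies*
$$
L\zeta+\frac2r\zeta=\frac\Gamma r+F(U,U_*,n)\nabla Z+\Gamma\Gamma+\Gamma\Theta-\frac c{c_*}|\Theta|^2. \tag{6.9}
$$

*Proof.* For (6.7), expand $L(\underline L\phi)$ and use $\Delta\phi=\Delta_S\phi+H\,n\cdot\nabla\phi+n^in^j\partial_i\partial_j\phi$. For (6.8), use $\nabla_\theta n=W\nabla_\theta X$ and differentiate $\partial_rX=v+cn$ in $\theta$.

A surface moving with velocity $V$ satisfies $LH=-n\cdot\Delta_SV-2\langle\nabla_SV,W\rangle$. This follows by differentiating $H=-n\cdot\Delta_SX$. With $V=v+cn$ and $n\cdot\Delta_Sn=-|W|^2$, it becomes
$$
LH=-\Delta_Sc-n\cdot\Delta_Sv-2\langle\nabla_Sv,W\rangle-c|W|^2 .
$$
Multiply by $c_*$ and substitute $c_*W=\Pi/r+\Theta$. The terms $-2/r^2$ on the two sides cancel, leaving
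$$
L\operatorname{tr}\Theta+\frac2r\operatorname{tr}\Theta=-c_*(\Delta_Sc+n\cdot\Delta_Sv)+\frac\Gamma r+\Gamma\Theta-\frac c{c_*}|\Theta|^2 .
$$
For $f=c$ or $f=v^j$, (6.7) and (2.1) give
$$
\Delta_Sf=c^{-2}L\underline Lf+F(U)\nabla Z+\Gamma/r+\Gamma\Theta+\Gamma\Gamma .
$$
Moving $c^{-2}$ and $n$ inside $L$ produces only terms $\Gamma\Gamma$. Since $\zeta-\operatorname{tr}\Theta=\Gamma$, we obtain (6.9). $\square$

Because $n-\hat X$ vanishes at $r=0$, (6.8) shows that $\Theta$ is $C^\infty$ up to $r=0$.

### 6.3. Estimate of the second fundamental form

Recall that $\bar f(r)=r^{-1}\int_0^rf$, and put $b=\|\Theta\|_{\mathcal A}+\beta+\bar\beta$.

**Proposition 6.4.** *Assumption (6.3) holds for every $R\le\min(\ell^{-12},T-t_*)$. Moreover,*
$$
\|b\|_{L^2(0,R)}\lesssim\ell^3,\qquad \|\Gamma\|_{\mathcal A}\lesssim b,\qquad \|U-U_*\|_{\mathcal A}+\|\nabla_\theta(\hat X-\theta)\|_{\mathcal A}\lesssim r\bar b\lesssim\ell^{-3}.
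$$

*Proof.* For small $R$, both (6.3) and $\|\Theta\|_{L^2_r\mathcal A}\le\ell^4$ hold. By continuity in $R$, it suffices to assume these two bounds and improve them.

Integrate $LU$ and the two equations in (6.1). This gives
$$
\|U-U_*\|_{\mathcal A}+\|n-\theta\|_{\mathcal A}+\|\hat X-\theta\|_{\mathcal A}\lesssim r\bar\beta\lesssim R^{1/2}\ell^2\le\ell^{-4}. \tag{6.10}
$$
Hence $\|\Gamma\|_{\mathcal A}\lesssim\beta+\bar\beta$. Multiplying (6.9) by $r^2$ and integrating from the vertex yields
$$
\|\zeta(r)\|_{\mathcal A}\lesssim\frac1r\int_0^r(\beta+\bar\beta)+\int_0^rb^2 .
$$
By Hardy's inequality and Lemma 6.2,
$$
\|\operatorname{tr}\Theta\|_{L^2_r\mathcal A}\lesssim\ell^2+R^{1/2}\ell^8\lesssim\ell^2. \tag{6.11}
$$

To recover $\Theta$ from its trace, extend $n-\hat X$ from $\mathbb S^2$ as a function homogeneous of degree zero. Its Jacobian matrix on $\mathbb S^2$ is $J=\nabla_\theta(n-\hat X)$. Cut the extension off to an annulus, and apply (2.6) and then (6.2). We get
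$$
\|J\|_{\mathcal A}\lesssim\ell\big(\|\operatorname{tr}J\|_{\mathcal A}+\|J-J^{\mathrm T}\|_{\mathcal A}+\|n-\hat X\|_{\mathcal A}\big).
$$
By (6.3), $\|\nabla_\theta\hat X-\Pi\|_{\mathcal A}\lesssim\ell^{-2}$. So (6.8) gives $\|J-r\Theta\|_{\mathcal A}\lesssim\ell^{-2}r\|\Theta\|_{\mathcal A}$. Since $\Theta$ is symmetric, (6.10) now implies
$$
\|\Theta\|_{\mathcal A}\lesssim\ell\big(\|\operatorname{tr}\Theta\|_{\mathcal A}+\bar\beta\big)+\ell^{-1}\|\Theta\|_{\mathcal A}.
$$
For large $\ell$ we absorb the last term. Then (6.11) gives $\|\Theta\|_{L^2_r\mathcal A}\lesssim\ell^3$.

Finally, the second equation in (6.8) gives $\|\nabla_\theta(\hat X-\theta)\|_{\mathcal A}\lesssim r\bar b\lesssim\ell^{-3}$. Together with (6.10), this improves both assumptions. $\square$

## 7. Strichartz estimates

### 7.1. Kirchhoff's formula

Fix a time $t_1\in[0,T]$ and a vertex $z=(t_*,x_*)$ with $0<R=|t_*-t_1|\le\ell^{-12}$. Let $S$ be the section of the cone of $z$ at time $t_1$. Let $n$ be its outer normal, and let $\pm$ be the sign of $t_*-t_1$.

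**Proposition 7.1.** *There is a function $\alpha$ on $S$ with*
$$
\|\alpha\|_{L^\infty(S)}+\|\nabla_S\alpha\|_{L^2(S)}\lesssim R^{-1}
$$
*such that every smooth solution of $\Box_g\phi=0$ satisfies, with $E=D\phi(t_1)$,*
$$
\Big|\phi(z)-\int_S\alpha\,(\pm E_0+n\cdot E')\,dS\Big|\lesssim R^{-1/2}\|E\|_2 .
$$

*Proof.* Time reversal changes the sign of $E_0$, so we may assume $t_*<t_1$. Since $2c\,n\cdot\nabla=L-\underline L$, identity (6.7) reads
$$
L\underline L\phi+\chi\,\underline L\phi=\chi\,L\phi+c^2\Delta_S\phi+\Gamma\cdot\nabla_S\phi,\qquad \chi=\tfrac12\big(cH+c^{-1}n\cdot L(v-cn)\big).
$$
Here $\|\chi-1/r\|_{\mathcal A}\lesssim b$. Define $a$ and $j$ by
$$
a=\exp\int_0^r\Big(\chi-\frac1{r'}\Big)dr',\qquad dS=c_*^2r^2j\,d\theta .
$$
By Proposition 6.4,
$$
\|a-1\|_{\mathcal A}+\|j-1\|_{\mathcal A}+\|c-c_*\|_{\mathcal A}\lesssim r\bar b\lesssim\ell^{-3}. \tag{7.1}
$$
Using $ra$ as an integrating factor, we obtain
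$$
\partial_r(ra\,\underline L\phi-\phi)=(ra\chi-1)L\phi+ra\,\Gamma\cdot\nabla_S\phi+rac^2\Delta_S\phi. \tag{7.2}
$$

Integrate (7.2) with respect to $d\theta\,dr$. The first two coefficients on the right are $\lesssim r(b+\bar b)$. In the last term we integrate by parts on $S_r$ and use (7.1):
$$
\Big|\int_{\mathbb S^2}rac^2\Delta_S\phi\,d\theta\Big|=\frac1{c_*^2r}\Big|\int_{S_r}\nabla_S\Big(\frac{ac^2}j\Big)\cdot\nabla_S\phi\,dS\Big|\lesssim\bar b\,\|\nabla_S\phi\|_{L^2(S_r)} .
$$
By Lemma 6.1 and (3.1),
$$
\Big|4\pi\phi(z)-\int_{\mathbb S^2}(\phi-Ra\,\underline L\phi)\big|_{r=R}\,d\theta\Big|\lesssim\|b+\bar b\|_{L^2}\big(\|L\phi\|_{\mathcal C}+\|\nabla_S\phi\|_{\mathcal C}\big)\lesssim\ell^3\|E\|_2 .
$$
We have $\ell^3\le R^{-1/2}$. By (6.4), $\int_{\mathbb S^2}|\phi|\,d\theta\lesssim R^{-1/2}\|E\|_2$ at $r=R$. Finally $-\underline L\phi=c(-E_0+n\cdot E')$. So the claim holds with $\alpha=ac/(4\pi c_*^2Rj)$. $\square$

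We restate this in the Hilbert space $\mathcal H=H^1(\mathbb R^3;\mathbb R^4)$, with the norm of Section 5. Differentiate (2.3) once and use $|\nabla U|^2+|\nabla^2U|\lesssim\Lambda$. For solutions of $\Box_g\phi=0$ this gives $\big|\frac d{dt}\|D\phi\|_{\mathcal H}^2\big|\lesssim B\|D\phi\|_{\mathcal H}^2$. Together with $\|\phi\|_\infty^2\lesssim\|\nabla\phi\|_2\|\nabla^2\phi\|_2$, we obtain
$$
\|D\phi(t)\|_{\mathcal H}\le e^{C|t-t'|^{1/2}}\|D\phi(t')\|_{\mathcal H},\qquad \|\phi(t)\|_\infty\lesssim\Lambda^{1/2}\|D\phi(t)\|_{\mathcal H}. \tag{7.3}
$$

Let $\mathcal H_0\subset\mathcal H$ be the closure of the set of data $D\phi(t_1)$. Define $\Phi_z\in\mathcal H_0$ and $\Psi_z\in\mathcal H$ by
$$
\langle\Phi_z,D\phi(t_1)\rangle_{\mathcal H}=\phi(z),\qquad \langle\Psi_z,E\rangle_{\mathcal H}=\int_S\alpha\,(\pm E_0+n\cdot E')\,dS .
$$

**Corollary 7.2.** *We have $\|\Phi_z-\Psi_z\|_{\mathcal H}\lesssim R^{-1/2}$.*

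*Proof.* Tested against $\mathcal H_0$, this is Proposition 7.1. The fields $(0,\operatorname{curl}V)$ with $V\in H^\infty$ and $\operatorname{div}V=0$ are dense in $\mathcal H_0^\perp$. For these, Stokes' theorem and (6.4) give
$$
\Big|\int_S\alpha\,n\cdot\operatorname{curl}V\,dS\Big|\le\|\nabla_S\alpha\|_{L^2(S)}\|V\|_{L^2(S)}\lesssim R^{-1/2}\|\nabla V\|_2=R^{-1/2}\|\operatorname{curl}V\|_2.\qquad\square
$$

### 7.2. Overlap estimates

**Lemma 7.3.** *Let $S,S'$ bound smooth convex bodies $\Omega,\Omega'\subset\mathbb R^3$, with outer normals $n,n'$. Suppose that their principal curvatures are at least $\kappa>0$ and $\kappa'>0$, respectively. If $G\ge0$ and $\int_{\mathbb R^3}G=1$, then*
$$
\int_S\int_{S'}G(x-x')\big(1-n(x)\cdot n'(x')\big)\,dS'\,dS\le\frac{4\pi}{\kappa+\kappa'} .
$$

*Proof.* Let $\vartheta$ be the angle between $n$ and $n'$. The critical set $\{n=\pm n'\}$ of the map $(x,x')\mapsto x-x'$ has measure zero in $S\times S'$. By the coarea formula, the integral equals
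$$
\int_{\mathbb R^3}G(y)\int_{S\cap(S'+y)}\frac{1-\cos\vartheta}{\sin\vartheta}\,dl\,dy ,
$$
where $dl$ is arc length. By Sard's theorem the intersection is transversal for almost every $y$. It suffices to bound the inner integral for a nonempty transversal intersection, and we may take $y=0$.

The boundary of the convex body $\Omega\cap\Omega'$ is a topological sphere. It consists of the faces $S\cap\Omega'$ and $S'\cap\Omega$, glued along the closed curves $S\cap S'$. Their Euler characteristics therefore sum to $2$. Their outer conormals are
$$
\frac{n'-n\cos\vartheta}{\sin\vartheta}\qquad\text{and}\qquad\frac{n-n'\cos\vartheta}{\sin\vartheta}.
$$
Let $\mathbf k$ be the curvature vector of $S\cap S'$. Then $-\mathbf k\cdot n\ge\kappa$ and $-\mathbf k\cdot n'\ge\kappa'$. So the geodesic curvatures of the two faces satisfy
$$
k_g+k_g'=-\frac{1-\cos\vartheta}{\sin\vartheta}\;\mathbf k\cdot(n+n')\ge(\kappa+\kappa')\frac{1-\cos\vartheta}{\sin\vartheta}.
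$$
Both faces have positive Gauss curvature. Adding their Gauss–Bonnet formulas gives $\int(k_g+k_g')\,dl\le4\pi$. $\square$

Call the time $t_1$ *good* for $z$ if $R\|\Theta\|_{L^\infty(S)}\le\frac12$. The principal curvatures of $S$ are then at least $1/(2c_*R)$. By Hadamard's theorem, $S$ bounds a convex body.

**Corollary 7.4.** *Let $z=(t,x)$ and $z'=(t',x')$, with $t'<t_1<t$ and $t-t'\le\ell^{-12}$. If $t_1$ is good for both points, then*
$$
|\langle\Psi_z,\Psi_{z'}\rangle_{\mathcal H}|\lesssim(t-t')^{-1}.
$$

*Proof.* Let $G$ be the kernel of $(1-\Lambda^{-2}\Delta)^{-1}$, which is positive and has integral one. Then
$$
\Psi_z=G*\big(\alpha\,(1,n)\,dS\big),\qquad \Psi_{z'}=G*\big(\alpha'(-1,n')\,dS'\big).
$$
The opposite signs produce exactly the factor in Lemma 7.3:
$$
\langle\Psi_z,\Psi_{z'}\rangle_{\mathcal H}=-\int_S\int_{S'}G(x-x')\,\alpha\alpha'\,(1-n\cdot n')\,dS'\,dS .
$$
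With $R=t-t_1$ and $R'=t_1-t'$, its modulus is
$$
\lesssim\frac1{RR'}\Big(\frac1R+\frac1{R'}\Big)^{-1}=\frac1{R+R'}.\qquad\square
$$

### 7.3. The proof of Proposition 5.1

Let $N(\tau)$ be the least constant such that
$$
\|\phi\|_{L^2(I;L^\infty)}\le N(\tau)\sup_{t\in I}\|D\phi(t)\|_{\mathcal H}
$$
for all smooth solutions of $\Box_g\phi=0$ and all intervals $I\subset[0,T]$ of length at most $\tau$. By (7.3), $N(\tau)\lesssim(\Lambda\tau)^{1/2}$. We claim that for $\tau\le\ell^{-12}$,
$$
N(\tau)\le(1+C\ell^3\tau^{1/2})\,N(2\tau/3)+C\ell^{1/2}. \tag{7.4}
$$

Fix $I$ and $\phi$ with $\sup_I\|D\phi\|_{\mathcal H}=1$. By duality and the uniform continuity of $\phi$, it suffices to estimate
$$
\int_I\psi(t)\,\phi(z(t))\,dt,\qquad z(t)=(t,x(t)), \tag{7.5}
$$
where $x(t)$ is a step function and $\|\psi\|_{L^2}=1$.

**Step 1: the choice of a splitting time.** Fix $t$. By Proposition 6.4 and Chebyshev's inequality, the times $t_1\in I$ that are not good for $z(t)$ form a set of measure $\lesssim\ell^6|I|^2$. By Fubini's theorem, there is $t_1$ in the middle third of $I$ such that
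$$
\int_{\{t\,:\ t_1\text{ is not good for }z(t)\}}\psi(t)^2\,dt\lesssim\ell^6\tau .
$$
These times $t$ contribute at most $C\ell^3\tau^{1/2}N(\tau)$ to (7.5). By (7.3), the times with $|t-t_1|\le\Lambda^{-1}$ contribute at most $C$. Let $I_+$ and $I_-$ consist of the remaining times after and before $t_1$.

**Step 2: almost orthogonality.** Put
$$
\Phi_\pm=\int_{I_\pm}\psi(t)\Phi_{z(t)}\,dt,\qquad \Psi_\pm=\int_{I_\pm}\psi(t)\Psi_{z(t)}\,dt,\qquad N'=e^{C\tau^{1/2}}N(2\tau/3).
$$
The rest of (7.5) is at most $\|\Phi_++\Phi_-\|_{\mathcal H}$. Both parts of $I\setminus\{t_1\}$ have length at most $2\tau/3$. So the definition of $N$ and (7.3) give
$$
\|\Phi_\pm\|_{\mathcal H}\le N'\|\psi\|_{L^2(I_\pm)} .
$$
Corollary 7.2 gives
$$
\|\Phi_\pm-\Psi_\pm\|_{\mathcal H}\lesssim\int_{I_\pm}\frac{|\psi(t)|}{|t-t_1|^{1/2}}\,dt\lesssim\ell^{1/2}\|\psi\|_{L^2(I_\pm)} .
$$
Corollary 7.4 and Hilbert's inequality give $|\langle\Psi_+,\Psi_-\rangle_{\mathcal H}|\lesssim1$. Therefore
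$$
\|\Psi_++\Psi_-\|_{\mathcal H}^2\le(N'+C\ell^{1/2})^2+C,\qquad\text{and hence}\qquad \|\Phi_++\Phi_-\|_{\mathcal H}\le N'+C\ell^{1/2}.
$$
We have shown that $N(\tau)\le C\ell^3\tau^{1/2}N(\tau)+N'+C\ell^{1/2}$. Since $\ell^3\tau^{1/2}\le\ell^{-3}$, this proves (7.4).

**Step 3: iteration.** Apply (7.4) with $\tau_i=(2/3)^i\ell^{-12}$ until $\tau_i\le\Lambda^{-1}$, where $N(\tau_i)\lesssim1$. This takes $\lesssim\ell$ steps, and the product of the factors $1+C\ell^3\tau_i^{1/2}$ is bounded. Thus $N(\ell^{-12})\lesssim\ell^{3/2}$.

Cover $[0,T]$ by $\lesssim\ell^{12}$ intervals of length at most $\ell^{-12}$. Summing the squared estimates and using (7.3), we obtain
$$
\|\phi\|_{L^2L^\infty}\lesssim\ell^{6+3/2}\,\|D\phi(t_0)\|_{\mathcal H}.
$$
This proves Proposition 5.1, and with it Theorem 1.1. $\square$
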